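# Whitney extension and the sharp finiteness principle for horizontal curves in step-two Carnot groups, and their failure in step three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Speight and Zimmerman characterized the jets on a compact subset of $\mathbb R$ that extend to a horizontal $C^{m,\omega}$ curve in the first Heisenberg group. We prove such a characterization in every Carnot group of step two, and determine the least seminorm of an extension up to a factor depending only on $m$ and the rank. When only values are prescribed, we prove a quantitative finiteness principle on arbitrary subsets of $\mathbb R$, with the optimal number $m+2$ of points. This is new even in the first Heisenberg group. Both results have $C^m$ versions. Finally, we construct a group of step three in which, for every $m\ge2$, no finiteness principle holds and the two-point problem has no semialgebraic criterion.

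## 1. Introduction and results

Fix an integer $m\ge1$. A *modulus* is a continuous, nondecreasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega\not\equiv0$. In particular, $\omega(t)/t$ is nonincreasing.

Let $\gamma:\mathbb R\to G$ be a horizontal $C^m$ curve in a Carnot group, with first-layer component $x$. Put
$$\|\gamma\|=\|x\|=\sup_{s\ne t}\frac{|x^{(m)}(s)-x^{(m)}(t)|}{\omega(|s-t|)}.$$
The other coordinates are obtained from $x$ by iterated integration, so they are locally $C^{m,\omega}$ when $\|\gamma\|<\infty$. For data on a compact set, cutting off $x$ outside a large interval makes all coordinates globally $C^{m,\omega}$.

For $f:E\to G$ and $S\subset E\subset\mathbb R$, let
$$\|f\|_S=\inf\{\|\gamma\|:\ \gamma\text{ is a horizontal }C^m\text{ curve and }\gamma=f\text{ on }S\},$$
where $\inf\emptyset=\infty$.

### 1.1. Previous results

The Euclidean theory on the line is due to Whitney [W1, W2] and Merrien [M]. Its formulation as a finiteness principle is due to Brudnyi and Shvartsman [BS]. For horizontal curves the following is known.

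*Prescribed jets.*

- The $C^1$ problem was solved in Heisenberg groups by Zimmerman [Z1]. Juillet and Sigalotti [JS] solved it in pliable groups, which include all groups of step two.
- In $\mathbb H^1$, the $C^m$ problem was solved by Pinamonti, Speight and Zimmerman [PSZ1], and the $C^{m,\omega}$ problem by Speight and Zimmerman [SZ].
- Shibahara [Sh] solved the $C^m$ problem in *free* groups of step two. He also showed that testing each vertical coordinate separately is not enough.

*Prescribed values.*

- Zimmerman [Z2] studied the $C^m$ problem in $\mathbb H^1$ and proved a finiteness principle with a loss from $\omega$ to $\sqrt\omega$. Drake, Israel and Zimmerman [DIZ] gave another approach to the first-order problem in the Heisenberg group.
- Pinamonti, Speight and Zimmerman [PSZ2, Theorem 3.2] removed the loss. Their theorem is a qualitative $(m+2)$-point principle in $\mathbb H^1$ for compact sets with *finitely many isolated points*. It does not cover a convergent sequence, and it gives no uniform estimate for finite sets.

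### 1.2. Step two

Write a step-two Carnot group as $G=V\times W$, with
$$(x,z)(\tilde x,\tilde z)=\big(x+\tilde x,\ z+\tilde z+\tfrac12[x,\tilde x]\big).$$
Here $V$ is Euclidean of dimension $r$, and $[\cdot,\cdot]:V\times V\to W$ is an alternating bilinear map whose values span $W$. We allow $W=0$. A curve $(x,z)$ is horizontal if $z'=\frac12[x,x']$. For $\lambda\in W^*$, define $J_\lambda:V\to V$ by $\langle J_\lambda u,v\rangle=\lambda([u,v])$, and let $\|J_\lambda\|$ be its operator norm.

Let $T_ax$ denote the Taylor polynomial of order $m$ of $x$ at $a$. For $I=[a,b]$ and $\ell=b-a$, put
$$N_I(u)=\max_{0\le k\le m}\ell^{k-m}\sup_I|u^{(k)}|,\qquad \mathcal A_I(x)=\frac12\int_a^b[x(t)-x(a),x'(t)]\,dt.$$
Every horizontal curve satisfies
$$z(b)-z(a)-\tfrac12[x(a),x(b)]=\mathcal A_I(x).\tag{1}$$

A *field* on a nonempty closed set $K\subset\mathbb R$ is a family $(P_a,z_a)_{a\in K}$, where $P_a$ is a $V$-valued polynomial of degree at most $m$ and $z_a\in W$. An *extension* of the field is a horizontal $C^m$ curve with $T_ax=P_a$ and $z(a)=z_a$ for all $a\in K$. The derivatives of $z$ on $K$ are then determined by horizontality.

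For $a<b$ in $K$, the area discrepancy is
$$A(a,b)=z_b-z_a-\tfrac12[P_a(a),P_b(b)]-\mathcal A_I(P_a).$$
Let $\sigma(a,b)$ be the least $\sigma\ge0$ such that $N_I(P_a-P_b)\le\sigma$ and
$$|\lambda(A(a,b))|\le\sigma^2\ell^{2m}\|J_\lambda\|+\sigma\ell^m\int_a^b|J_\lambda P_a'|\qquad\text{for all }\lambda\in W^*.\tag{2}$$
It is finite because $\lambda\mapsto\|J_\lambda\|$ is a norm. Throughout, $C$ denotes constants depending only on $m$ and $r$.

**Theorem A (jets).** *Let $G$ have step at most two, and consider a field on a closed set $K$.*

1. *Put $M=\sup_{a<b}\sigma(a,b)/\omega(b-a)$. Then*
$$\tfrac12M\le\inf\{\|\gamma\|:\gamma\text{ extends the field}\}\le CM.$$
2. *If $K$ is compact, the field has a horizontal $C^m$ extension if and only if $\sigma(a,b)\to0$ uniformly as $b-a\to0$.*

In $\mathbb H^1$, each $J_\lambda$ is a multiple of a rotation, and $A(a,b)$ is the area discrepancy of [SZ]. Thus $M<\infty$ says that the two horizontal jets are $C^{m,\omega}$ Whitney fields and that the ratio $A/V_\omega$ of [SZ] is bounded. Theorem A therefore contains the main theorem of [SZ]. It also shows that their Whitney condition on the vertical jet follows from their other conditions.

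Write $\operatorname{osc}_Iu=\sup_{s,t\in I}|u(s)-u(t)|$.

**Theorem B (values).** *Let $G$ have step at most two, let $E\subset\mathbb R$ be any set, and let $f:E\to G$.*

1. *We have*
$$\|f\|_E\le C\sup\{\|f\|_S:\ S\subset E,\ \#S\le m+2\}.$$
2. *If $E$ is compact, then $f$ extends to a horizontal $C^m$ curve if and only if the following holds. For every $\varepsilon>0$ there is $\delta>0$ such that, whenever $S\subset E$, $\#S\le m+2$ and $\operatorname{diam}S<\delta$, the map $f|_S$ has a horizontal $C^m$ extension with $\operatorname{osc}_{\operatorname{conv}S}x^{(m)}\le\varepsilon$.*

The number $m+2$ is optimal. Take $f(t)=(g(t)e,0)$ on $[0,1]$, where $0\ne e\in V$ and $g$ is not differentiable. Lagrange interpolation gives $\|f\|_S=0$ whenever $\#S\le m+1$, but $f$ has no $C^m$ extension.

By Theorem A, each $\|f\|_S$ in part 1 is comparable to the value of an explicit finite-dimensional minimization over the polynomials $(P_a)_{a\in S}$. In particular, the hypothesis of [PSZ2, Theorem 3.2] bounds these numbers uniformly. That theorem therefore holds with no restriction on isolated points.

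### 1.3. Step three

**Theorem C.** *There is a Carnot group $\mathbb G$ of step three such that the following hold for every $m\ge2$ and every modulus $\omega$.*

1. *There are a countable compact set $E\subset[0,1]$ and a map $f:E\to\mathbb G$ such that $\|f\|_S\le C\,\#S$ for every finite $S\subset E$, but $\|f\|_E=\infty$. Thus no number of points gives a finiteness principle.*
2. *Let $\mathcal N(D)$ be the infimum of $\|\gamma\|$ over horizontal curves in $\mathbb G$ with prescribed data $D=(\gamma(0),\gamma(1),T_0x,T_1x)$. Then $\mathcal N$ is not comparable, up to constant factors, to any semialgebraic function of $D$.*

In step two, by contrast, $\mathcal N$ is comparable to a semialgebraic function. To see this, use Theorem A and replace the $L^1$ norm of the polynomial in (2) by its $L^2$ norm. So for $m\ge2$, neither theorem extends to all groups of step three. We do not address $m=1$ in higher step.

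The strategy of filling each gap and correcting its area by compactly supported perturbations comes from [PSZ1, SZ]. The need to test linear combinations of vertical coordinates appears in [Sh]. The new ingredients here are a convex duality argument that corrects all areas at once (Lemma 4), a selection of jets on clusters of isolated points (Proposition 5), and the construction in Section 5.

## 2. Four lemmas

In this section $I=[a,b]$ and $\ell=b-a$.

**Lemma 1.** *Suppose that $u\in C^m(I,V)$ vanishes at $m+1$ points of $I$, or that $T_cu=0$ for some $c\in I$. Then $N_I(u)\le\operatorname{osc}_Iu^{(m)}$.*

*Proof.* Let $\varphi=\langle u,e\rangle$ with $|e|=1$. Each $\varphi^{(k)}$ with $k\le m$ has a zero in $I$, by Rolle's theorem in the first case. Hence $\sup|\varphi^{(m)}|\le\operatorname{osc}_Iu^{(m)}$, and $\sup|\varphi^{(k)}|\le\ell\sup|\varphi^{(k+1)}|$ for $k<m$. ∎

For a polynomial $P$ and $\varepsilon\ge0$, define the symmetric convex set
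$$\mathcal B_I(P,\varepsilon)=\Big\{w\in W:\ |\lambda(w)|\le\varepsilon^2\|J_\lambda\|+\varepsilon\int_I|J_\lambda P'|\ \text{ for all }\lambda\in W^*\Big\}.$$
Then $\mathcal B_I(P,\varepsilon)+\mathcal B_I(P,\varepsilon')\subset\mathcal B_I(P,\varepsilon+\varepsilon')$. Condition (2) says that $A(a,b)\in\mathcal B_I(P_a,\sigma\ell^m)$.

**Lemma 2.** *If $N_I(x-P)\le\sigma$, then $\mathcal A_I(x)-\mathcal A_I(P)\in\mathcal B_I(P,\sigma\ell^m)$.*

*Proof.* Put $\varepsilon=\sigma\ell^m$, $\bar P=P-P(a)$ and $d=x-x(a)-\bar P$. Then $\int_I|d'|\le\varepsilon$ and $|d|\le\varepsilon$. Also
$$\mathcal A_I(x)-\mathcal A_I(P)=\frac12\int_I\big([d,P']+[\bar P,d']+[d,d']\big).$$
Apply $\lambda$ and use $\sup_I|J_\lambda\bar P|\le\int_I|J_\lambda P'|$. The result has absolute value at most $\varepsilon\int_I|J_\lambda P'|+\frac12\varepsilon^2\|J_\lambda\|$. ∎

**Lemma 3.** *Let $a<b$ be points of $K$. Suppose a horizontal $C^m$ curve $\gamma=(x,z)$ satisfies $\gamma(c)=(P_c(c),z_c)$ and $N_I(x-P_c)\le\sigma$ for $c=a,b$. Then $\sigma(a,b)\le2\sigma$. In particular, if $\gamma$ extends the field on $\{a,b\}$, then*
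$$\sigma(a,b)\le2\operatorname{osc}_Ix^{(m)}.\tag{3}$$

*Proof.* We have $N_I(P_a-P_b)\le2\sigma$. By (1), $A(a,b)=\mathcal A_I(x)-\mathcal A_I(P_a)$, so Lemma 2 gives (2). Inequality (3) then follows from Lemma 1. ∎

**Lemma 4 (filling a gap).** *Let $P,Q$ be polynomials of degree at most $m$ with $N_I(P-Q)\le\sigma$, and let $w\in\mathcal B_I(P,\sigma\ell^m)$. There is $x\in C^\infty(I,V)$, equal to $P$ near $a$ and to $Q$ near $b$, such that*
$$\mathcal A_I(x)=\mathcal A_I(P)+w,\qquad |x^{(m+1)}|\le C\sigma/\ell.$$

*Proof.* Put $\varepsilon=\sigma\ell^m$. If $\varepsilon=0$, take $x=P$. Otherwise, an affine change of variable reduces the problem to $I=[0,1]$ and $\sigma=\varepsilon$. All scalar test functions below depend only on $m$ and $r$.

*Step 1: matching the ends.* Let $\chi$ be smooth, equal to $0$ on $[0,\frac23]$ and to $1$ near $1$. Put $y=P+\chi(Q-P)$. Then $\|y-P\|_{C^{m+1}}\le C\varepsilon$. By Lemma 2, the remaining area
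$$w_1=\mathcal A_I(P)+w-\mathcal A_I(y)$$
lies in $\mathcal B_I(P,\varepsilon_1)$, with $\varepsilon_1=C\varepsilon$. For $\varphi\in C_c^\infty((0,\frac23),V)$, integration by parts gives
$$\mathcal A_I(y+\varphi)-\mathcal A_I(y)=R(\varphi):=\int[\varphi,P']+\frac12\int[\varphi,\varphi'].$$
It suffices to solve $R(\varphi)=w_1$ with $\|\varphi\|_{C^{m+1}}\le C\varepsilon$. Note that $R$ is additive on functions with disjoint supports.

*Step 2: duality.* Write $P(t)=\sum_{k=0}^mp_kt^k$, and let $e_1,\dots,e_r$ be an orthonormal basis of $V$. Consider the compact convex set of all vectors
$$\sum_{k=1}^m[u_k,p_k]+\sum_{i<j}c_{ij}[e_i,e_j],\qquad |u_k|\le\varepsilon_1,\quad|c_{ij}|\le\varepsilon_1^2.\tag{4}$$
Its support function at $\lambda$ is
$$\varepsilon_1\sum_{k=1}^m|J_\lambda p_k|+\varepsilon_1^2\sum_{i<j}|\lambda([e_i,e_j])|\ \ge\ \varepsilon_1\int_0^1|J_\lambda P'|+\varepsilon_1^2\|J_\lambda\|\ \ge\ \lambda(w_1).$$
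By the separation theorem, $w_1$ has a representation of the form (4). Fix one.

*Step 3: the linear part.* The functions $jt^{j-1}$, $1\le j\le m$, are linearly independent on $(0,\frac13)$. So there are $\eta_k\in C_c^\infty(0,\frac13)$ with $\int\eta_k\,jt^{j-1}\,dt=\delta_{jk}$ for $1\le j,k\le m$. For $\varphi_1=\sum_k\eta_ku_k$ we get
$$R(\varphi_1)=\sum_k[u_k,p_k]+\sum_{i<j}c'_{ij}[e_i,e_j],\qquad|c'_{ij}|\le C\varepsilon^2.$$

*Step 4: the quadratic part.* For $i<j$, choose nonzero test functions with pairwise disjoint supports in $(\frac13,\frac23)$. Let $\alpha_{ij}$ be their $m$-th derivatives, normalized so that $\int(\alpha_{ij}')^2=1$, and put $\beta_{ij}=-\alpha_{ij}'$. Both $\alpha_{ij}$ and $\beta_{ij}$ are orthogonal to all polynomials of degree less than $m$. Moreover, $\frac12\int(\alpha_{ij}\beta_{ij}'-\beta_{ij}\alpha_{ij}')=1$. Hence
$$\varphi_2=\sum_{i<j}\Big(\varepsilon\,\alpha_{ij}e_i+\frac{c_{ij}-c'_{ij}}{\varepsilon}\,\beta_{ij}e_j\Big)$$
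satisfies $R(\varphi_2)=\sum_{i<j}(c_{ij}-c'_{ij})[e_i,e_j]$.

Thus $\varphi=\varphi_1+\varphi_2$ solves $R(\varphi)=w_1$, and $\|\varphi\|_{C^{m+1}}\le C\varepsilon$. ∎

## 3. Proof of Theorem A

Inequality (3) gives the lower bound in part 1 and necessity in part 2.

Suppose $M<\infty$. A *gap* of a closed set is the closure of a bounded component of its complement. Define $x$ as follows.

- For $a\in K$, put $x(a)=P_a(a)$.
- On a gap $[a,b]$, use Lemma 4 with $P=P_a$, $Q=P_b$, $w=A(a,b)$ and $\sigma=M\omega(b-a)$.
- On an unbounded component of $\mathbb R\setminus K$ with endpoint $a$, put $x=P_a$.

Since $\omega(t)/t$ is nonincreasing, on the closure of each component of $\mathbb R\setminus K$ we have
$$|x^{(m)}(s)-x^{(m)}(t)|\le CM\omega(|s-t|).\tag{5}$$

*Regularity.* Put $x_k(t)=P_t^{(k)}(t)$ for $t\in K$, and $x_k=x^{(k)}$ off $K$. We claim that
$$|x_k(t)-P_a^{(k)}(t)|\le CM\omega(|t-a|)\,|t-a|^{m-k}\qquad(a\in K,\ t\in\mathbb R,\ k\le m).\tag{6}$$
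Let $c$ be the point of $K$ nearest to $t$ in the closed segment from $a$ to $t$. By (5) and Lemma 1,
$$|x_k(t)-P_c^{(k)}(t)|\le CM\omega(|t-c|)\,|t-c|^{m-k}.$$
Expanding $P_c-P_a$ at $c$ gives
$$|(P_c-P_a)^{(k)}(t)|\le\sum_{j=0}^{m-k}M\omega(|c-a|)\,|c-a|^{m-k-j}\,|t-c|^j.$$
These two bounds prove (6).

By (6), each $x_k$ is continuous at points of $K$, and $x_k'=x_{k+1}$ there for $k<m$. So $x\in C^m$ and $T_ax=P_a$. If $[s,t]$ contains a point $a\in K$, apply (6) with $k=m$ to $s$ and to $t$. Otherwise apply (5). This gives $\|x\|\le CM$.

*The vertical component.* Fix $a_0\in K$, and let $(x,z)$ be the horizontal lift with $z(a_0)=z_{a_0}$. Put $e(a)=z_a-z(a)$ on $K$. For $a<b$ in $K$ and $I=[a,b]$, identity (1) gives
$$e(b)-e(a)=A(a,b)-\big(\mathcal A_I(x)-\mathcal A_I(P_a)\big).$$
This vanishes when $I$ is a gap. In general, by Lemmas 1 and 2, it lies in $\mathcal B_I(P_a,CM\omega(\ell)\ell^m)$. The polynomials $P_a=T_ax$ are locally bounded and $m\ge1$, so $|e(b)-e(a)|=O(|b-a|^2)$ on bounded subsets of $K$.

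Extend $e$ to be constant on the closure of each component of $\mathbb R\setminus K$. If $[s,t]$ meets $K$, let $a$ and $b$ be the first and last points of the intersection. Then $e(t)-e(s)=e(b)-e(a)$. So the quadratic bound holds on bounded subsets of $\mathbb R$. Hence $e'\equiv0$, and $e\equiv e(a_0)=0$. This proves part 1.

*Sufficiency in part 2.* Suppose $K$ is compact and $\sigma(a,b)\to0$ uniformly. The bound on $N_I(P_a-P_b)$ shows that $a\mapsto P_a$ is continuous. Then (2) shows that $a\mapsto z_a$ is continuous. Hence $\sigma(a,b)$ is bounded on $\{b-a\ge\delta\}$ for each $\delta>0$.

The function $t\mapsto\sup_{b-a\le t}\sigma(a,b)$ is therefore bounded and tends to $0$ as $t\to0$. Any such function is dominated by a modulus, so part 1 applies. ∎

## 4. Proof of Theorem B

Write $f=(f_1,f_2)$, with values in $V\times W$. We must choose polynomials $P_a$ to which Theorem A applies. At isolated points they are not determined by $f$, and (2) is a nonlinear constraint on them. We will group the isolated points into small clusters on which the choices can be made independently.

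### 4.1. Blocks

Let $E$ be compact with $\#E\ge m+3$. For a compact interval $I$ of positive length, put
$$I^*=\{t:\operatorname{dist}(t,I)\le2m|I|\},$$
so that $|I^*|=(4m+1)|I|$. Call $I$ *wide* if $I^*$ contains at least $m+1$ points of $E$, and *narrow* otherwise. An interval containing a wide interval is wide.

Both endpoints of a narrow gap are isolated in $E$. Partition the isolated points into *blocks*, using the equivalence relation generated by joining the two endpoints of each narrow gap. Blocks may be singletons.

Among any $m$ consecutive gaps the longest is wide. So each block $B$ consists of at most $m$ consecutive points. It is flanked by one or two gaps, and these are wide. Let $L$ be a shortest flanking gap, and put
$$d_B=|L|=\operatorname{dist}(B,E\setminus B).$$

We claim that $B\subset L^*$. This is clear for a singleton. Otherwise let $I$ be a longest gap inside $\operatorname{conv}B$. If $|I|\ge2|L|$, every point of $L^*$ is within distance
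$$(m-2)|I|+(2m+1)|L|\le2m|I|$$
of $I$. Then $I$ would be wide, which is false. Thus $\operatorname{diam}B\le2(m-1)|L|$, and the claim follows.

Since $L$ is wide, we can fix a set $S_B$ with
$$B\subset S_B\subset E,\qquad\#S_B=m+1,\qquad\operatorname{diam}S_B\le(4m+1)d_B.\tag{7}$$

### 4.2. Choosing the jets

**Proposition 5.** *Let $\rho:(0,\infty)\to[0,\infty]$ be nondecreasing. Assume the following.*

- *There is $F\in C^m(\mathbb R,V)$ with $F=f_1$ on $E$ and $\operatorname{osc}_IF^{(m)}\le\rho(|I|)$ for all $I$.*
- *For each $S\subset E$ with $\#S=m+1$, there is a horizontal $C^m$ curve $\gamma_S$ equal to $f$ on $S$, whose first-layer component satisfies $\operatorname{osc}_{\operatorname{conv}S}x_S^{(m)}\le\rho(\operatorname{diam}S)$.*

*Put $z_a=f_2(a)$. Put $P_a=T_ax_{S_B}$ if $a$ lies in a block $B$, and $P_a=T_aF$ otherwise. Then, for $a<b$ in $E$,*
$$\sigma(a,b)\le\begin{cases}2\operatorname{osc}_{[a,b]}x_{S_B}^{(m)}&\text{if }a,b\text{ lie in the same block }B,\\[2pt] C\rho\big((4m+1)(b-a)\big)&\text{otherwise.}\end{cases}$$

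*Proof.* The first case is (3). In the second, put $I=[a,b]$, $\ell=b-a$ and $\rho_*=\rho((4m+1)\ell)$.

Either $I\cap E$ is infinite, or $I$ is a finite union of gaps that are not all narrow. In both cases $I$ is wide. Choose $S\subset E\cap I^*$ with $\#S=m+1$ and $a,b\in S$. Since $x_S-F$ vanishes on $S$, Lemma 1 gives
$$N_I(x_S-F)\le(4m+1)^mN_{\operatorname{conv}S}(x_S-F)\le C\rho_*.$$

Let $c\in\{a,b\}$. By Lemma 1, $N_I(F-T_cF)\le\rho_*$.

If $c$ lies in a block $B$, the other endpoint of $I$ is not in $B$. So $d_B\le\ell$, and $\operatorname{diam}S_B\le(4m+1)\ell$ by (7). Applying Lemma 1 to $x_{S_B}-F$ on $\operatorname{conv}S_B$ gives
$$|(P_c-T_cF)^{(k)}(c)|\le C\rho_*\ell^{m-k}\qquad(0\le k\le m).$$
Hence $N_I(P_c-T_cF)\le C\rho_*$. If $c$ lies in no block, this last bound is trivial.

Altogether, $N_I(x_S-P_c)\le C\rho_*$ for $c=a,b$. Now apply Lemma 3 to $\gamma_S$. ∎

### 4.3. Proof of part 1

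We may assume that $\#E\ge m+3$ and that the supremum is finite. Let $M$ be any larger number. For each $S\subset E$ with $\#S\le m+2$, choose a horizontal interpolant $\gamma_S$ with $\|\gamma_S\|\le M$.

*Finite sets.* We first need an extension $F$ of $f_1$ with $\|F\|\le CM$. This is the classical Euclidean finiteness principle. We include a proof to show that the constant does not depend on $\omega$.

For $\#S=m+1$, let $Q_S$ be the Lagrange polynomial of $f_1$ on $S$. Suppose two such sets $S,S'$ lie in an interval $I'$ and differ by one point. Comparing both polynomials with $x_{S\cup S'}$ by Lemma 1 gives
$$N_{I'}(Q_S-Q_{S'})\le2M\omega(|I'|).$$
Exchanging one point at a time gives the bound $2(m+1)M\omega(|I'|)$ for arbitrary $(m+1)$-point sets $S,S'\subset E\cap I'$.

Since $E$ is finite, every point lies in a block. Assign $Q_{S_B}$ to each point of $B$. If $a<b$ lie in different blocks $B,B'$, then by (7) the set $S_B\cup S_{B'}$ lies in an interval of length at most $(8m+3)(b-a)$. Hence
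$$N_{[a,b]}(Q_{S_B}-Q_{S_{B'}})\le CM\omega(b-a).$$
Theorem A with $W=0$ now provides $F$.

Apply Proposition 5 with $\rho=CM\omega$. In both of its cases we get $\sigma(a,b)\le CM\omega(b-a)$. Theorem A then gives a horizontal extension of $f$ with $\|\gamma\|\le C_0M$, where $C_0=C_0(m,r)$.

*Arbitrary sets.* Fix $S_0\subset E$ with $\#S_0=m+1$. Let $\mathcal K$ be the set of horizontal $C^m$ curves with $\|\gamma\|\le C_0M$ and $\gamma=f$ on $S_0$.

Lemma 1, applied to $x-Q_{S_0}$, bounds $x$ in $C^m$ on each bounded interval, uniformly over $\mathcal K$. The functions $x^{(m)}$ are equicontinuous, and $z$ is determined by $x$ and one prescribed value. By the Arzelà–Ascoli theorem, $\mathcal K$ is compact in $C^m_{\rm loc}$.

By the finite case, the closed sets $\{\gamma\in\mathcal K:\gamma(t)=f(t)\}$, $t\in E$, have the finite intersection property. Any curve in their intersection is the required extension. ∎

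### 4.4. Proof of part 2

Necessity follows from the uniform continuity of $x^{(m)}$ on $\operatorname{conv}E$.

For sufficiency, note that any data on a finite set have a horizontal $C^m$ extension, by Theorem A. So we may assume that $E$ is infinite. For each $S\subset E$ with $2\le\#S\le m+2$, choose an interpolant $\gamma_S$ for which $\operatorname{osc}_{\operatorname{conv}S}x_S^{(m)}$ is within $\operatorname{diam}S$ of its infimum. By hypothesis,
$$\operatorname{osc}_{\operatorname{conv}S}x_S^{(m)}\le\rho(\operatorname{diam}S)$$
for some nondecreasing $\rho:(0,\infty)\to[0,\infty]$ with $\rho(0+)=0$.

We use the following theorem of Whitney [W2]. A real function $g$ on a compact set $E\subset\mathbb R$ has a $C^m$ extension if its $m$-th divided differences satisfy $g[S]-g[S']\to0$ uniformly as $\operatorname{diam}(S\cup S')\to0$, where $S,S'\subset E$ have $m+1$ points each.

Let $g$ be a coordinate of $f_1$, and suppose $S,S'$ differ by one point. By the mean value theorem for divided differences, $m!\,g[S]$ and $m!\,g[S']$ are values of the corresponding coordinate of $x_{S\cup S'}^{(m)}$ on $\operatorname{conv}(S\cup S')$. Exchanging one point at a time, we obtain for arbitrary $S,S'$
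$$|g[S]-g[S']|\le(m+1)\,\rho(\operatorname{diam}(S\cup S')).$$
So $f_1$ has a $C^m$ extension $F$, which we may take compactly supported. Enlarge $\rho$, keeping $\rho(0+)=0$, so that $\operatorname{osc}_IF^{(m)}\le\rho(|I|)$ for all $I$.

Take the field given by Proposition 5. For pairs not in a common block, $\sigma(a,b)\to0$ uniformly as $b-a\to0$. For pairs in a block $B$, (7) gives $\sigma(a,b)\le2\rho((4m+1)d_B)$. For each $\delta>0$, only finitely many blocks have $d_B\ge\delta$, and they contain only finitely many pairs. Hence $\sigma(a,b)\to0$ uniformly over all pairs as $b-a\to0$. Part 2 of Theorem A finishes the proof. ∎

## 5. Proof of Theorem C

In step three, the vertical data can force near-equality in a Cauchy–Schwarz inequality. We use this to make some coordinates concentrate at the ends of each gap. Pairing them with another coordinate $v$ then fixes the change of $v'$ across the gap. These changes accumulate along a long chain of gaps, but omitting a point of the chain allows $v'$ to be reset.

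### 5.1. The group

Let $j$ range over the four pairs $(\nu,\pm)$ with $\nu\in\{0,1\}$, and let $k\in\{1,2\}$. On $\mathbb R^{25}$ use the coordinates
$$w_j=w_\nu^\pm,\quad\xi_k,\quad v,\quad p_{jk},\quad\zeta_\nu,\quad q_{jk}.$$
The product of a point with a second point, marked by tildes, is defined as follows. The coordinates $w,\xi,v$ add. The other coordinates of the product are
$$p_{jk}+\tilde p_{jk}+w_j\tilde\xi_k,\qquad\zeta_\nu+\tilde\zeta_\nu+(w_\nu^+-w_\nu^-)\tilde v,\qquad q_{jk}+\tilde q_{jk}+2w_j\tilde p_{jk}+w_j^2\tilde\xi_k.$$
This is a semidirect product $\mathbb G=\mathbb R^4\ltimes\mathbb R^{21}$. Its first layer is spanned by the seven left-invariant fields
$$\partial_{w_j},\qquad\partial_{\xi_k}+\sum_j\big(w_j\partial_{p_{jk}}+w_j^2\partial_{q_{jk}}\big),\qquad\partial_v+\sum_\nu(w_\nu^+-w_\nu^-)\partial_{\zeta_\nu}.$$
Their brackets span the second layer, with basis $\partial_{p_{jk}}+2w_j\partial_{q_{jk}}$ and $\partial_{\zeta_\nu}$. The next brackets span the central fields $\partial_{q_{jk}}$. So $\mathbb G$ is a Carnot group of step three. Its horizontal curves are the solutions of
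$$p_{jk}'=w_j\xi_k',\qquad q_{jk}'=w_j^2\xi_k',\qquad\zeta_\nu'=(w_\nu^+-w_\nu^-)v'.\tag{8}$$

From now on $m\ge2$.

### 5.2. A construction at unit scale

Fix an odd function $\theta\in C_c^\infty(-\frac14,\frac14)$ with $\theta'(0)=1$. Fix $\psi\in C_c^\infty(\frac14,\frac34)$ with $\psi(1-s)=-\psi(s)$ and $\int(\psi')^2=1$.

Let $n\ge n_0$, where $n_0\ge m$ is large. Put
$$\delta=\frac1n,\qquad\Lambda=\log(1+n),\qquad g^-(s)=\frac1{\Lambda(s+\delta)},\qquad g^+(s)=g^-(1-s).$$
The functions $g^\pm$ are probability densities on $[0,1]$, and
$$\int_0^1s\,g^-(s)\,ds=\int_0^1(1-s)\,g^+(s)\,ds\le\frac1\Lambda.\tag{9}$$

Choose smooth $2$-periodic functions $u^\pm$ such that:

- $u^\pm=g^\pm$ on $[0,1]$;
- $u^-(s)=0$ and $u^+(s)=\psi'(s-1)$ on $[\frac54,\frac74]$;
- $\int_1^2|u^\pm|\le2$.

They are obtained by cutting off $g^\pm$ sufficiently quickly outside $[0,1]$. Put $u_\nu^\pm(s)=u^\pm(s-\nu)$ and
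$$U=(u_0^+-u_0^-,\ u_1^+-u_1^-):\mathbb R\to\mathbb R^2.$$
Let $e_0,e_1$ be the standard basis of $\mathbb R^2$, with indices read modulo $2$. For $i\in\mathbb Z$ and $s\in[0,1]$,
$$U(i+s)=(g^+-g^-)(s)\,e_i+\beta(s)\,e_{i+1},$$
where $\beta$ does not depend on $i$, $\int_0^1|\beta|\le4$, and $\beta=\psi'$ on $[\frac14,\frac34]$.

Write $\Delta_i(\varphi)=\int_i^{i+1}U\varphi'$. The function $g^+-g^-$ is odd about $\frac12$, while $\psi'$ is even about $\frac12$. Therefore
$$\Delta_i\big(\psi(\cdot-i)\big)=e_{i+1}.$$
Since $\theta'$ is even, we also have, uniformly in $n$,
$$\Delta_{-1}(\theta)=\kappa\,e_{-1}+O(1)\,e_0,\qquad\Delta_0(\theta)=-\kappa\,e_0+O(1)\,e_1.$$
Here $\kappa=\int_0^1(g^--g^+)\theta'=1+O(1/\Lambda)$ by (9). Take $n_0$ so large that $\kappa\ge\frac12$.

We can now choose $b_0,b_1=O(1)$ so that
$$\Phi=\theta/\kappa+b_0\psi+b_1\psi(\cdot+1)-\psi(\cdot+2)$$
satisfies
$$\Delta_{-2}(\Phi)=-e_{-1},\qquad\Delta_{-1}(\Phi)=e_{-1}+e_0,\qquad\Delta_0(\Phi)=-e_0.$$
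The function $\Phi$ is supported in $(-2,1)$ and vanishes on $\mathbb Z$. Also $\|\Phi\|_{C^{m+1}}\le C$, independently of $n$. For integers $i$ and $l$, the integral $\int_{-\infty}^iU\,\Phi'(\cdot-l)$ equals $e_i$ if $l=i$, equals $-e_i$ if $l=i+1$, and vanishes otherwise.

Given $Z\subset\{0,\dots,n\}$, put
$$d_i=\min\{l\in\mathbb Z_{\ge0}:i+l\notin Z\},\qquad v_Z=\sum_{i\in\mathbb Z}d_i\,\Phi(\cdot-i).$$
Then $0\le d_i\le\#Z$, with $d_i=0$ off $Z$ and $d_i-d_{i+1}=1$ on $Z$. Consequently $v_Z$ vanishes on $\mathbb Z$, is supported in $(-2,n+1)$, and satisfies
$$\|v_Z\|_{C^{m+1}}\le C\,\#Z,\qquad\int_{\mathbb R}Uv_Z'=0,\qquad\int_{-\infty}^iUv_Z'=e_i\quad(i\in Z).\tag{10}$$

### 5.3. The data and their finite restrictions

For each $n\ge n_0$, choose $h_n>0$ with
$$(n+3)h_n\le2^{-n-2},\qquad\omega(h_n)\le n^{-3}.$$
Put $\Omega_n=h_n^m\omega(h_n)$ and $t_{n,i}=2^{-n}+ih_n$, and let
$$E=\{0\}\cup\{t_{n,i}:n\ge n_0,\ 0\le i\le n\}.$$
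The intervals $2^{-n}+h_n[-3,n+2]$ are disjoint subsets of $(0,1)$.

Given functions $\varphi_n\in C_c^\infty(-3,n+2)$ with $\|\varphi_n\|_{C^{m+1}}\le H$, their *assembly* is the function
$$t\mapsto\sum_n\Omega_n\,\varphi_n\big((t-2^{-n})/h_n\big).$$
The summands have disjoint supports and their $C^m$ norms tend to $0$, so the assembly is $C^m$. Between $s$ and $t$, the $m$-th derivative of the $n$-th summand changes by at most
$$H\omega(h_n)\min(2,|s-t|/h_n)\le2H\omega(|s-t|).$$
At most two summands contribute for given $s,t$. So the assembly has seminorm at most $4H$.

Choose $\chi_n\in C_c^\infty(-3,n+2)$ equal to $1$ on $[-2,n+1]$. With $u_\nu^\pm$ constructed for the same $n$, choose $\mu_n>0$ so small that $\|\mu_n\chi_nu_\nu^\pm\|_{C^{m+1}}\le1$. Let $w_\nu^\pm$ be the assembly of the functions $\mu_n\chi_nu_\nu^\pm$.

Let $\gamma^0$ be the horizontal curve that equals the identity at $t=0$ and has first-layer coordinates
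$$w_\nu^\pm,\qquad\xi_1=t,\qquad\xi_2=t^2/2,\qquad v=0.$$
Define $f(0)=\gamma^0(0)$. Define $f(t_{n,i})$ to be $\gamma^0(t_{n,i})$ with its coordinates $\zeta=(\zeta_0,\zeta_1)$ replaced by
$$\zeta=\mu_n\Omega_n^2\,e_i.\tag{11}$$

Let $S\subset E$ be finite and nonempty, and put $Z_n=\{i:t_{n,i}\in S\}$. Replace $v=0$ by the assembly of the functions $v_{Z_n}$, and lift again from the identity at $t=0$. By (8), the coordinates $p$ and $q$ do not change. The new $v$ vanishes on $E$. By (10), each complete cluster contributes zero to $\zeta$, and (11) holds at each $t_{n,i}\in S$. Hence
$$\|f\|_S\le C\,\#S.$$

### 5.4. There is no global extension

Suppose a horizontal curve $\tilde\gamma$ extends $f$ and $\|\tilde\gamma\|=M<\infty$. Mark its coordinates by tildes. Constants in $O(\cdot)$ may now depend on $M$, but not on $n$ or $i$.

Fix a large $n$ and an integer $0\le i<n$. Write $h=h_n$, $t_0=t_{n,i}$ and $t=t_0+hs$ for $s\in[0,1]$.

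The gap $[t_0,t_0+h]$ lies in an interval of length $mh$ containing $m+1$ points of $E$. The functions $\tilde\xi_1-t$, $\tilde\xi_2-t^2/2$ and $\tilde v$ vanish at those points. They have seminorm at most $M$, because $m\ge2$. By Lemma 1, their derivatives of order $k\le m$ are $O(\omega(h)h^{m-k})$ on the gap. Since $\omega(h)\le\delta^3$, it follows that
$$a_1(s):=\tilde\xi_1'(t)=1+O(\delta^3),\qquad a_2(s):=\frac{\tilde\xi_2'(t)-t_0\tilde\xi_1'(t)}h=s+O(\delta^3).$$
It also follows that the function $y(s)=\tilde v(2^{-n}+hs)/\Omega_n$ satisfies
$$|y'|+|y''|=O(1)\quad\text{on }[0,n].\tag{12}$$

Let $\nu\equiv i\pmod 2$, and put $\tilde g^\pm(s)=\tilde w_\nu^\pm(t)/(\mu_n\Omega_n)$. The increments of $p$ and $q$ across the gap are the same for $\tilde\gamma$ and $\gamma^0$. By (8), this gives
$$\int_0^1\tilde g^-a_1=1,\qquad\int_0^1(\tilde g^-)^2(a_2+\delta a_1)=\int_0^1(g^-)^2(s+\delta)=\frac1\Lambda.$$
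For large $n$ we have $a_2+\delta a_1\ge\delta/2$, so $\int(\tilde g^-)^2\le2/\delta$. Hence
$$\int_0^1\tilde g^-=1+O(\delta^2),\qquad\int_0^1(s+\delta)(\tilde g^-)^2=\frac1\Lambda+O(\delta^2).$$
Since $(s+\delta)g^-=1/\Lambda$, we obtain
$$\delta\int_0^1(\tilde g^--g^-)^2\le\int_0^1(s+\delta)(\tilde g^--g^-)^2=\int_0^1(s+\delta)(\tilde g^-)^2-\frac2\Lambda\int_0^1\tilde g^-+\frac1\Lambda=O(\delta^2).$$
The same argument applies to $\tilde g^+$, with the weight $(1+\delta)a_1-a_2=1-s+\delta+O(\delta^3)$. Thus
$$\|\tilde g^\pm-g^\pm\|_{L^2(0,1)}=O(\delta^{1/2}).\tag{13}$$

By (11), the increment of $\tilde\zeta_\nu$ across the gap is $-\mu_n\Omega_n^2$. Combining (8), (9), (12) and (13) gives
$$-1=\int_0^1(\tilde g^+-\tilde g^-)(s)\,y'(i+s)\,ds=y'(i+1)-y'(i)+O\big(\delta^{1/2}+\Lambda^{-1}\big).$$
For large $n$, the error has absolute value at most $\frac12$ for every $i$. Summing over $i$ gives $y'(0)-y'(n)\ge n/2$. This contradicts (12) as $n\to\infty$, and proves part 1.

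### 5.5. There is no semialgebraic criterion

Suppose that a semialgebraic function $\Psi$ is comparable to $\mathcal N$. Fix one index $j$. Consider only those data $D$ whose $\xi$-jets at $0$ and $1$ are the jets of $(t,t^2/2)$. Let $p,q_1,q_2$ be the prescribed increments of $p_{j1},q_{j1},q_{j2}$. For $\delta>0$, define
$$H(\delta)=\inf_{\varepsilon>0}\ \sup\Big\{\frac{p^2}{q_2+\delta q_1}:\ \Psi(D)<\varepsilon,\ q_2+\delta q_1>0\Big\}.$$
By the Tarski–Seidenberg theorem, $H$ is semialgebraic.

If $\Psi(D)<\varepsilon$, then $D$ has an extension of seminorm $O(\varepsilon)$. Since $m\ge2$, Lemma 1 gives $\xi_1'=1+O(\varepsilon)$ and $\xi_2'=t+O(\varepsilon)$ on $[0,1]$. For fixed $\delta$ and small $\varepsilon$, the weight $\xi_2'+\delta\xi_1'$ is positive. By (8) and the Cauchy–Schwarz inequality,
$$p^2\le(q_2+\delta q_1)\int_0^1\frac{(\xi_1')^2}{\xi_2'+\delta\xi_1'}.$$
Letting $\varepsilon\to0$ gives $H(\delta)\le\log(1+1/\delta)$.

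Conversely, take $\xi=(t,t^2/2)$ and $w_j=c\varphi$, where $c\ne0$ and $\varphi\in C_c^\infty(\mathbb R)$ equals $1/(t+\delta)$ on $[0,1]$. Set the other first-layer coordinates equal to zero. The seminorm of the horizontal lift tends to $0$ as $c\to0$, while
$$\frac{p^2}{q_2+\delta q_1}=\log(1+1/\delta).$$
So $H(\delta)=\log(1+1/\delta)$, which is not semialgebraic. This contradiction proves part 2. ∎
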